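\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\ct}{^\complement}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Gt}{\widetilde G_\Psi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape Infinite Matroids beyond Borel Sets of Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler and Carmesin showed that every Borel set of ends of a countable graph induces a matroid, whereas other sets of ends can fail to do so because certain games are undetermined. We characterise the graphs, of arbitrary cardinality, in which every set of ends induces a matroid, both by an excluded series-parallel configuration and by the structure of their end spaces. More generally, we determine on which Borel sets of ends a Borel set may be changed arbitrarily without losing the matroid.

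As an application, we characterise the locally finite graphs in whose end compactification every connected subspace is path-connected.
\end{abstract}

\section{Introduction}

An infinite graph $G$ has many candidates for its cycle matroid, since we may choose a set $\Psi$ of ends through which circuits are allowed to pass. The resulting circuits are the \emph{$\Psi$-circuits}, and the maximal edge sets including none of them are the \emph{$\Psi$-trees}. Diestel and Pott \cite{DP} introduced these in their work on dual graphs, and asked whether the $\Psi$-trees of a locally finite graph are always the bases of a matroid.

Bowler and Carmesin \cite{BC} proved that this is equivalent to the determinacy of certain games. They deduced that $(G,\Psi)$ induces a matroid whenever $\Psi$ is Borel, and extended this to countable $G$. Using the theory of \cite{BC2}, Carmesin \cite{C} proved the same for arbitrary graphs and Borel sets of undominated ends.

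Some restriction on $\Psi$ is needed in general. Counterexamples are derived in \cite{BC} from a construction of Georgakopoulos \cite{Geo} and from the graph $T_2\times K_3$, where $T_2$ is the binary tree. On the other hand, it is shown there that no restriction is needed for $T_2\times K_2$ or for the wild cycle graph, although these have the same end space as $T_2\times K_3$. This suggests the following.

\begin{que}\label{que}
For which graphs does every set of ends induce a matroid? More generally, on which sets of ends can the hypothesis of being Borel be dropped?
\end{que}

The answer depends on two ways in which ends can be arranged. Let $\omega_1,\dots,\omega_k$ be distinct undominated ends, where $k\geq 3$. They are \emph{in series} if there are disjoint double rays $R_1,\dots,R_k$ such that $R_i$ runs from $\omega_i$ to $\omega_{i+1}$, with indices modulo $k$. They are \emph{in parallel} if there are two disjoint connected subgraphs each of which contains a ray from every $\omega_i$. In a locally finite graph, ends in series lie on a common circle and ends in parallel lie in the closure of a common bond.

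A set $Y$ of undominated ends is \emph{slim} if either the families in series in $Y$ or the families in parallel in $Y$ have bounded size. It is \emph{locally slim} if each of its ends has a neighbourhood meeting $Y$ in a slim set. A set of ends is \emph{negligible} if the undominated ends in it form a countable union of locally slim sets. For countable graphs the word `locally' can be omitted here. The two good graphs above have slim end spaces: no three ends of $T_2\times K_2$ are in series, and no three ends of the wild cycle graph are in parallel.

The obstruction is what we call a \emph{diamond}. Roughly, it consists of two strands which split for ever, alternately in parallel and in series, and thereby converge to a Cantor set of ends (see Definition~\ref{dfn:diamond}).

\begin{thm}\label{main}
The following are equivalent for every graph $G$.
\begin{enumerate}
\item $(G,\Psi)$ induces a matroid for every set $\Psi$ of ends.
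\item The $\Psi$-trees are the bases of a matroid for every set $\Psi$ of ends.
\item $G$ contains no diamond.
\item The set of all ends of $G$ is negligible.
\end{enumerate}
\end{thm}

This is a special case of the next theorem, whose first part strengthens the Borel theorems of \cite{BC,C} and whose second part shows that the first is best possible. A set of ends is \emph{Souslin} if its undominated ends arise by the Souslin operation from closed subsets of the space of undominated ends. All Borel sets are Souslin, and so are all analytic sets of ends of countable graphs.

\begin{thm}\label{main2}
Let $G$ be any graph and $Z$ a set of ends of $G$.
\begin{enumerate}
\item If $Z$ is negligible and $\Psi$ agrees outside $Z$ with a Borel set, then $(G,\Psi)$ induces a tame matroid.
\item If $Z$ is Souslin and not negligible, then $G$ contains a diamond with all its ends in $Z$, and there is some $\Psi\se Z$ for which the $\Psi$-trees are not the bases of a matroid.
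\end{enumerate}
\end{thm}

In particular, $\Psi$ may be completely arbitrary on the dominated ends. We make no claim about the second part for sets $Z$ that are not Souslin. In a graph with a diamond, determinacy cannot be eliminated from the problem, even for sets just beyond the Borel ones.

\begin{cor}\label{cor:analytic}
If $G$ contains a diamond and every Souslin set of ends of $G$ induces a matroid, then all analytic games on $\{0,1\}$ are determined.
\end{cor}

By a theorem of Harrington \cite{Har}, this conclusion implies the existence of $0^\#$.

Georgakopoulos \cite{Geo} constructed a locally finite graph whose end compactification $|G|$ has a connected subspace that is not path-connected; another example, going back to Whyburn, is pointed out in \cite{EGP}. We can say exactly when this happens.

\begin{cor}\label{cor:top}
Let $G$ be a connected locally finite graph. Every connected subspace of $|G|$ is path-connected if and only if $G$ contains no diamond.
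\end{cor}

Several ideas in the proofs come from earlier work. A diamond is a graphic form of the tree of matroids $\Tcal^{game}$ of \cite{BC}, and our game is a variant of the circuit game of that paper. The decomposition in Section~\ref{sec:cells} adapts Pitz's construction \cite{Pitz} of Carmesin's tree-decomposition \cite{C2}. Sublemma~\ref{wolfe} is modelled on Wolfe's proof of $F_\sigma$ determinacy \cite{Wolfe}. Bases are built level by level along a tree, as in \cite{BC2}, and diamonds are extracted in the manner of the perfect set theorem for analytic sets.

After the preliminaries, we show in Section~\ref{sec:diamond} that diamonds are obstructions. The first part of Theorem~\ref{main2} occupies Sections~\ref{sec:join}--\ref{sec:IM}. Of these, Sections~\ref{sec:join} and~\ref{sec:cells} reformulate the axiom (O2), Section~\ref{sec:game} reduces it to countably many closed sets of ends, Section~\ref{sec:slim} treats slim sets, and Section~\ref{sec:IM} constructs bases. In Section~\ref{sec:find} we find diamonds and complete the proofs of both theorems. The corollaries are deduced in Section~\ref{sec:apps}.

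\section{Preliminaries}\label{sec:prelims}

We work in ZFC. For graphs we follow \cite{Diestel}, where Menger's theorem, K\"onig's Infinity Lemma and the star-comb lemma can be found. Throughout, $G=(V,E)$ is a simple graph of any cardinality. As components can be treated separately, we assume that $G$ is connected.

Let $\Omega$ be the set of ends of $G$, and $\Omega_0$ the set of undominated ends. A \emph{region} is a nonempty connected set $C\se V$ whose neighbourhood $N(C)$ is finite. We write $C^+=C\cup N(C)$. Further, $E(C)$ is the set of edges meeting $C$, $\delta(C)$ is the set of edges leaving $C$, and $\Omega(C)$ is the set of ends living in $C$. The sets $\Omega(C)$ form a base of clopen sets for $\Omega$. For $P\se E$ and $\Phi\se\Omega$ we abbreviate
\[P_C=P\cap E(C),\qquad \Phi_C=\Phi\cap\Omega(C).\]
If $\omega\in\Omega(C)$ then $C$ is a region \emph{around} $\omega$. For finite $S\se V$, the component of $G-S$ around $\omega$ is $C(S,\omega)$. A vertex set \emph{reaches} $\omega$ if it meets $C^+$ for every region $C$ around $\omega$. Thus $v$ dominates $\omega$ if and only if $\{v\}$ reaches $\omega$. A \emph{link} at a region $C$ is a triple $(C,u,v)$ with distinct $u,v\in N(C)$.

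Suppose that $C_0,C_1,\dots$ are regions other than $V$ with $C_{n+1}^+\se C_n$. The distance from $V\sm C_0$ to $C_n$ exceeds $n$, so every finite set misses almost all $C_n^+$. Hence exactly one end lives in all the $C_n$. It is undominated, and every region around it includes almost all $C_n$. We call it the \emph{limit} of the $C_n$.

Next we recall the definitions of \cite[Section 3]{BC}. Let $\Psi\se\Omega$. The space $|G|_\Psi$ consists of the 1-complex of $G$ together with $\Psi$. The basic neighbourhoods of an end are the sets $\hat C$, for regions $C$ around it, which consist of $C$, $\Psi_C$ and the inner points of the edges in $E(C)$. A cut is \emph{$\Psi$-bounded} if every end in $\Psi$ lives in a region $C$ such that $E(C)$ misses the cut. Each end in $\Psi$ then lies on one side of the cut. The space $\Gt$ arises from $|G|_\Psi$ by identifying vertices and ends that lie on the same side of every $\Psi$-bounded cut. It is Hausdorff, and the images of vertices and ends form a totally disconnected set. Each end in $\Psi$ is identified with the vertices dominating it. If $G$ is locally finite then $\Gt=|G|_\Psi$.

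A \emph{$\Psi$-circuit} is an edge set whose closure in $\Gt$ is a circle, and a \emph{$\Psi\ct$-bond} is a $\Psi$-bounded bond. The pair $(G,\Psi)$ \emph{induces a matroid} if these are the circuits and cocircuits of a matroid. Its bases are then the $\Psi$-trees. It is \emph{tame} if all circuit-cocircuit intersections are finite.

An edge set $S$ \emph{connects} two points if $\Gt$ contains a path between them that avoids the inner points of edges outside $S$. Paths in Hausdorff spaces include arcs with the same endpoints. So for $e\notin S$, the set $S+e$ includes a $\Psi$-circuit through $e$ if and only if $S$ connects the endvertices of $e$.

\begin{lem}\label{parity}
Let $b$ be a $\Psi$-bounded cut. An arc or circle in $\Gt$ contains only finitely many edges of $b$, and changes sides exactly on these. In particular, every $\Psi$-circuit meets $b$ in a finite even number of edges.
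\end{lem}
\begin{proof}
Removing the midpoints of the edges in $b$ splits $\Gt$ into two open sets, one for each side. Together with the interiors of the edges in $b$ they form an open cover in which each of these midpoints is covered only once. Now use compactness.
\end{proof}

\begin{lem}\label{limitpath}
Let $C_0,C_1,\dots$ be regions with $C_{n+1}^+\se C_n$ and limit $\omega\in\Psi$, such that all the cuts $\delta(C_n)$ are $\Psi$-bounded. If $S$ connects a vertex $x$ to a vertex of each $C_n$, then $S$ connects $x$ to $\omega$.
\end{lem}
\begin{proof}
We may assume that $x\notin C_0$. For $n\leq m$, an arc from $x$ to $C_m$ has a last edge in $\delta(C_n)$. It enters this edge from a vertex of $N(C_n)$ and then stays in the image of $\hat C_n$. By the Infinity Lemma there are $u_n\in N(C_n)$ such that $S$ connects $x$ to $u_0$, and connects $u_n$ to $u_{n+1}$ within the image of $\hat C_n\cup N(C_n)$. The concatenation of these paths converges to $\omega$.
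\end{proof}

We shall use four known theorems.

\begin{thm}[{\cite{BC}; in this form \cite[Section 2]{C}}]\label{axioms}
Two antichains $\mathcal C,\Dcal$ of nonempty subsets of a set $E$ are the sets of circuits and cocircuits of a matroid if and only if the following hold.
\begin{itemize}
\item[\rm(O1)] No member of $\mathcal C$ meets a member of $\Dcal$ in exactly one element.
\item[\rm(O2)] For every $e\in E$ and $P\se E-e$, some member of $\mathcal C$ through $e$ is included in $P+e$, or some member of $\Dcal$ through $e$ avoids $P$.
\item[\rm(IM)] Call a set independent if it includes no member of $\mathcal C$. Every independent subset of any $X\se E$ extends to a maximal independent subset of $X$.
\end{itemize}
\end{thm}

The $\Psi$-circuits and the $\Psi\ct$-bonds are antichains, and they satisfy (O1) by Lemma~\ref{parity}.

\begin{thm}[Martin \cite{Martin}; see {\cite[20.5]{Kechris}}]\label{martin}
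Every game of length $\omega$, with an arbitrary set of moves and a Borel winning condition, is determined.
\end{thm}

\begin{thm}[Kurkofka and Pitz {\cite[Theorem 3.2]{KP}}]\label{envelope}
Every vertex set $U$ of a connected graph is included in a set $U^*$, called an \emph{envelope} of $U$, such that $U$ and $U^*$ have the same ends in their closures and every component left after deleting $U^*$ has finite neighbourhood.
\end{thm}

\begin{thm}[Halin \cite{Halin}; see {\cite[Corollary 5.8]{GH}}]\label{halin}
An undominated end without two disjoint rays is the limit of regions with one neighbour each. Hence in a 2-connected graph every undominated end contains two disjoint rays.
\end{thm}

\section{What is a diamond?}\label{sec:diamond}

Let $(C,a,b)$, $(C_0,a_0,b_0)$ and $(C_1,a_1,b_1)$ be links such that $C_0^+$ and $C_1^+$ are disjoint subsets of $C$. The first \emph{splits in parallel} into the other two if there are disjoint finite connected sets $X,Y\se C\sm(C_0\cup C_1)$ such that
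\begin{itemize}
\item $X$ contains $a_0$, $a_1$ and a neighbour of $a$;
\item $Y$ contains $b_0$, $b_1$ and a neighbour of $b$.
\end{itemize}
It \emph{splits in series} into them if there are disjoint finite connected sets $X,W,Y\se C\sm(C_0\cup C_1)$ such that
\begin{itemize}
\item $X$ contains $a_0$ and a neighbour of $a$;
\item $W$ contains $b_0$ and $a_1$;
\item $Y$ contains $b_1$ and a neighbour of $b$.
\end{itemize}

\begin{dfn}\label{dfn:diamond}
A \emph{diamond} is a family of links $(C_s,a_s,b_s)$, indexed by the finite $0$-$1$ sequences $s$, with the following properties. The link at $s$ splits into those at $s0$ and $s1$, in parallel if the length $|s|$ is even and in series if it is odd. Moreover, $G-C_\varnothing$ contains an $a_\varnothing$--$b_\varnothing$ path.

For $z\in2^\Nbb$ let $\varphi(z)$ be the limit of the regions $C_{z\res n}$. Then $\varphi$ is a topological embedding of $2^\Nbb$ into $\Omega_0$. Its values are the \emph{ends of the diamond}.
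\end{dfn}

For $A\se2^\Nbb$, let $\mathcal G(A)$ be the game in which two players alternately choose the digits of a sequence, and the first player wins if that sequence is in $A$.

\begin{prop}\label{obstruction}
Let $G$ contain a diamond, let $A\se 2^\Nbb$ and put $\Psi=\varphi(A)$. If the $\Psi$-trees are the bases of a matroid, then $\mathcal G(A)$ is determined.
\end{prop}

First we fix some notation. Let $X_s,Y_s$ and, for odd $|s|$, $W_s$ witness the splitting at $s$. These sets are pairwise disjoint, also for different $s$, and we call them \emph{connectors}. Choose an edge $f_s$ from $a_s$ to $X_s$ and an edge $g_s$ from $b_s$ to $Y_s$. Put $e=f_\varnothing$. Let $P$ consist of all other edges $f_s$ and $g_s$, all edges inside connectors, and the edges of an $a_\varnothing$--$b_\varnothing$ path in $G-C_\varnothing$.

Given a partition of the vertices covered by $P$ in which no edge of $P$ runs between different classes, call $s$ \emph{broken} if $X_s$ and $Y_s$ lie in different classes. If $s$ is broken, then both of $s0,s1$ are broken if $|s|$ is even, and at least one is if $|s|$ is odd. Thus:
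\begin{equation}\label{broken}
\text{from a broken position, the second player can keep all positions broken.}
\end{equation}

\begin{sublem}\label{first}
If $P+e$ includes a $\Psi$-circuit $o$ through $e$, then the first player has a winning strategy in $\mathcal G(A)$.
\end{sublem}
\begin{proof}
The cuts $\delta(C_s)$, $\delta(X_s)$ and $\delta(Y_s)$ are $\Psi$-bounded, so $o$ meets them evenly. As $(P+e)\cap\delta(C_s)=\{f_s,g_s\}$, the circuit $o$ contains both or neither of these edges. Call $s$ \emph{used} if it contains both. Then $\varnothing$ is used.

Let $s$ be used. If $|s|$ is even, then $P+e$ meets $\delta(X_s)$ in $\{f_s,f_{s0},f_{s1}\}$, so $s0$ or $s1$ is used. If $|s|$ is odd, then $P+e$ meets $\delta(X_s)$ in $\{f_s,f_{s0}\}$ and $\delta(Y_s)$ in $\{g_s,g_{s1}\}$, so both are used. Hence the first player can keep all positions used.

Let $z$ be a resulting play. The set $\bigcup_n\delta(C_{z\res n})$ is a cut, whose sides are given by the parity of the number of regions $C_{z\res n}$ containing a vertex. It is $(\Psi-\varphi(z))$-bounded and meets $o$ infinitely. So $\varphi(z)\in\Psi$ by Lemma~\ref{parity}.
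\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstruction}]
Let $M$ be the matroid. We first check that its circuits are the $\Psi$-circuits. Every $\Psi$-circuit is dependent in $M$. Any $M$-circuit $o'$ is the fundamental circuit of some edge $g$ with respect to some base $B$. The set $B+g$ includes a $\Psi$-circuit $o$, and $o'\se o$. Let $f\in o-g$. Then $B+g-f$ connects whatever $B$ connects. Also $B-f$ does not connect the endvertices of $g$, as it would then connect those of $f$. So $B+g-f$ is a $\Psi$-tree, whence $f\in o'$. Thus $o'=o$. Conversely, every $\Psi$-circuit includes an $M$-circuit and therefore equals it.

By (O2) for $M$ and Sublemma~\ref{first}, we may assume that $M$ has a cocircuit $b$ through $e$ avoiding $P$. Partition $V$ into the classes of vertices connected by $E\sm b$. Every edge of $b$ runs between different classes. Any two edges of a cocircuit form its intersection with some circuit \cite[Section 2]{BC}, so all edges of $b$ run between the same two classes. As $G$ is connected, there are just two classes.

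The position $\varnothing$ is broken. Let $z$ be a play in which the second player follows (\ref{broken}). Both classes meet every $C_{z\res n}$. If $\varphi(z)$ were in $\Psi$, then $E\sm b$ would connect both classes to it by Lemma~\ref{limitpath}, which is impossible. So the second player wins.
\end{proof}

\section{Joining vertices}\label{sec:join}

For the positive results it is convenient to express everything in terms of cuts. A \emph{colouring} is a map $c\colon V\to\mathbb F_2$. It \emph{cuts} a pair of vertices if it gives them different colours. It \emph{splits} an end $\omega$ if it is non-constant on $C^+$ for every region $C$ around $\omega$; otherwise it has a well-defined value \emph{near} $\omega$. The ends split by $c$ form a closed set. This set misses $\Psi$ exactly if the edges cut by $c$ form a $\Psi$-bounded cut.

Let $P$ be a set of pairs of vertices, not necessarily edges, and let $\Phi\se\Omega$. A colouring is \emph{$(P,\Phi)$-admissible} if it cuts no pair in $P$ and splits no end in $\Phi$. We say that $(P,\Phi)$ \emph{joins} $u$ and $v$ if no such colouring cuts $uv$. This is an equivalence relation. Admissible colourings include the constants and are closed under sums, minima and maxima. Therefore:
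\begin{equation}\label{boolean}
\parbox{0.85\textwidth}{a colouring of a finite vertex set extends to an admissible colouring if and only if it cuts no joined pair.}
\end{equation}
In particular, adding finitely many pairs to $P$ only merges classes containing vertices of those pairs.

For $P\se E$ and a region $C$, let $\pi_C(P,\Phi)$ be the set of pairs in $N(C)$ that are joined by $(P_C,\Phi_C)$. Note that $(P_C,\Phi_C)$-admissibility depends only on the colours in $C^+$.

\begin{dfn}
A set $\Psi\se\Omega$ is \emph{reflecting} if, whenever $P\se E$ and $(P,\Psi)$ joins two vertices, there is a set $A\se\Psi$, closed in $\Omega$, such that $(P,A)$ joins them.
\end{dfn}

We shall see in Corollary~\ref{O2} that this implies (O2).

A set $\Dcal$ of regions is \emph{separated} if $D^+\cap D'=\varnothing$ for distinct $D,D'\in\Dcal$. A vertex, edge or end is \emph{outside} $\Dcal$ if it is not in $D$, $E(D)$ or $\Omega(D)$, respectively, for any $D\in\Dcal$.

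\begin{lem}\label{outside}
Let $\Dcal$ be separated and let $\omega$ be an end outside $\Dcal$.
\begin{enumerate}
\item Every region around $\omega$ includes a region $C$ around $\omega$ such that each $D\in\Dcal$ is included in $C$ or misses $C^+$.
\item Let $c$ and $c'$ be colourings that agree outside $\Dcal$, such that $c'$ is constant on $D^+$ whenever $D\in\Dcal$ and $c$ is constant on $N(D)$. If $c$ does not split $\omega$ then neither does $c'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be the neighbourhood of the given region. Obtain $S'$ from $S$ by adding $N(D)$ for the finitely many $D\in\Dcal$ meeting $S$, and take $C=C(S',\omega)$. Those $D$ miss $C^+$, and all the others avoid $S'$. This proves 1. For 2, choose such a $C$ with $c$ constant on $C^+$. Then $c'=c$ on $C^+$.
\end{proof}

Let $P\se E$ and $\Phi\se\Omega$. The \emph{reduction} of $(P,\Phi)$ along $\Dcal$ is the pair $(H,\Phi')$, where $H$ consists of the edges of $P$ outside $\Dcal$ and the pairs in the sets $\pi_D(P,\Phi)$ with $D\in\Dcal$, and $\Phi'$ consists of the ends of $\Phi$ outside $\Dcal$.

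\begin{lem}\label{reduction}
Every $(P,\Phi)$-admissible colouring is $(H,\Phi')$-admissible. Every $(H,\Phi')$-admissible colouring can be made $(P,\Phi)$-admissible by recolouring the members of $\Dcal$. Hence $(P,\Phi)$ and its reduction join the same pairs outside $\Dcal$.
\end{lem}
\begin{proof}
The first statement is clear. For the second, use (\ref{boolean}) to extend the colouring of each $N(D)$ to a $(P_D,\Phi_D)$-admissible colouring of $D^+$, taking it constant whenever possible. By Lemma~\ref{outside}, no end in $\Phi'$ becomes split.
\end{proof}

Now suppose that a vertex $z$ dominates every end in $\Phi$. Call a vertex set \emph{grounded} if it contains $z$ or reaches an end in $\Phi$. We regard sets of pairs as graphs on $V$.

\begin{lem}\label{grounded}
In this situation, $(H,\Phi)$ joins $u$ and $v$ if and only if they lie in the same component of $H$ or both lie in grounded components. In particular, $\Phi$ is reflecting.
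\end{lem}
\begin{proof}
The indicator function of a component that is not grounded is admissible. If a component reaches $\omega\in\Phi$, then any $(H,\{\omega\})$-admissible colouring gives it the value near $\omega$, which is the colour of $z$. So at most two ends of $\Phi$ are needed to join any pair.
\end{proof}

A set $H$ of pairs is \emph{local} if, for each finite $S\se V$, only finitely many pairs in $H$ meet two different components of $G-S$. Reductions are local, because $S$ meets only finitely many members of $\Dcal$. A ray of a local set has a tail in one component of each $G-S$. So if some infinite subsequence of its vertices converges to an end, then so does the whole ray.

\begin{lem}\label{rays}
Let $H$ be local. A connected subgraph $Y$ of $H$ that reaches $\omega$ contains a vertex dominating $\omega$ or a ray converging to $\omega$.
\end{lem}
\begin{proof}
Suppose that no vertex of $Y$ dominates $\omega$. Then $Y$ meets every region around $\omega$. So $G$ contains a comb with its spine in $\omega$ and its teeth in $Y$, and these teeth converge to $\omega$. Apply the star-comb lemma in $Y$ to the teeth. As $H$ is local, the centre of a star would dominate $\omega$, and the spine of a comb converges to $\omega$.
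\end{proof}

\section{Trees of cells}\label{sec:cells}

Given a finite nonempty set $S_0\se V$, we define certain regions, called \emph{cells}. The cells of level $0$ are the components of $G-S_0$. Let $C$ be a cell of level $n$. Choose $z_C\in N(C)$ so that it lies in the neighbourhood of a cell $C'\supseteq C$ of least possible level. Let $U_C$ be an envelope in $G[C]$ of the set of neighbours of $z_C$ in $C$. The components of $G[C]-U_C$ are the \emph{children} of $C$, and are cells of level $n+1$. Let $\Delta_C$ be the set of ends that live in $C$ but in none of its children.

Any set of pairwise incomparable cells is separated.

\begin{lem}\label{cells}
The vertex $z_C$ dominates every end in $\Delta_C$. In an infinite chain of cells, each vertex lies in only finitely many of the sets $C^+$, and the chain has a limit. These limits are exactly the undominated ends.
\end{lem}
\begin{proof}
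An end in $\Delta_C$ is in the closure of $U_C$, hence in the closure of the set of neighbours of $z_C$. So it is dominated by $z_C$.

A child $D$ of $C$ satisfies $N(D)\se(U_C\cup N(C))-z_C$. Let $C_0\supseteq C_1\supseteq\dots$ be a chain with one cell of each level, and fix $n$. By the choice of the vertices $z_C$, the set $N(C_m)\cap N(C_n)$ loses a vertex whenever $m\geq n$ increases by one, until it is empty. So $C_m^+\se C_n$ for large $m$, and the second statement follows. Finally, an undominated end is in no $\Delta_C$, so it lives in a cell of every level.
\end{proof}

Thus the cells of each level partition $\Omega_0$ into clopen sets, and together these sets form a base. In particular, $\Omega_0$ is metrizable.

Let $F\se E$ and $A\se\Omega$. The pair $(F,A)$ is \emph{compact} if, however we choose a region around each end in $A$, finitely many of the chosen regions contain all ends in $A$ and meet all but finitely many edges in $F$. Then $A$ is compact, hence closed, and we have the following.
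\begin{itemize}
\item[(K1)] $F$ meets every $A$-bounded cut finitely.
\item[(K2)] Every end $\omega\notin A$ lives in a region $C$ with $F_C=A_C=\varnothing$.
\item[(K3)] Let $\Dcal$ be separated. For each $D\in\Dcal$ let $K^D\se\Omega(D)$ be closed, with $K^D=\varnothing$ whenever $F_D=A_D=\varnothing$. Then the $K^D$ and the ends of $A$ outside $\Dcal$ together form a closed set.
\end{itemize}
For (K1), choose regions that meet no edge of the cut. For (K2), choose regions in which $\omega$ does not live, take a finite subcover, and delete the neighbourhoods of its members and the endvertices of the remaining edges of $F$. In (K3), an end not in the set either lives in some $D$, in which case $\Omega(D)\sm K^D$ is a neighbourhood missing the set, or has such a neighbourhood by (K2) and Lemma~\ref{outside}.

\begin{lem}\label{connection}
Let $P\se E$, let $A\se\Omega$ be closed, and suppose that $(P,A)$ joins $x$ and $y$. Then some compact pair $(F,A')$ with $F\se P$ and $A'\se A$ joins $x$ and $y$. Moreover, $P$ connects $x$ and $y$ in $\Gt$ for every $\Psi\supseteq A$.
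\end{lem}
\begin{proof}
We may assume that $x\neq y$ and $xy\notin P$. Take the cells for $S_0=\{x,y\}$. Call a link $(C,u,v)$ at a cell \emph{valid} if $uv\in\pi_C(P,A)$. By Lemma~\ref{reduction}, some link $\ell_0=(C_0,x,y)$ of level $0$ is valid.

We fix a \emph{route} for each valid link $(C,u,v)$. If $A_C=\varnothing$, the route is a finite $u$--$v$ path in $P_C$. Otherwise let $(H,A\cap\Delta_C)$ be the reduction of $(P_C,A_C)$ along the children of $C$. We regard each pair in $H$ as an edge of $P$ or as a valid link at a child. By Lemmas~\ref{reduction}, \ref{grounded} and~\ref{rays}, $H$ contains either a finite $u$--$v$ path or two \emph{legs} starting at $u$ and $v$, and we take this as the route. Here a leg is a finite path ending at $z_C$, a finite path ending at a vertex that dominates an end in $A\cap\Delta_C$, or a ray converging to such an end. In the last two cases we \emph{record} that end. If a leg is a ray, then any region around its recorded end includes almost all of its vertices and almost all cells of its links.

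A \emph{branch} is an infinite sequence of links each of which lies on the route of the previous one. All its cells contain ends of $A$, so its limit is in $A$. For a valid link $\ell$, consider all links that can be reached from $\ell$ by repeatedly passing to a link on the route. Let $F(\ell)$ be the set of edges on their routes. Let $A(\ell)$ consist of their recorded ends and the limits of the branches starting at $\ell$. Put $F=F(\ell_0)$ and $A'=A(\ell_0)$.

Let $c$ be $(F,A')$-admissible. If $c$ cuts one of the links reached from $\ell_0$, then it cuts a link on its route, since the value near a recorded end is $c(z_C)$. So if $c$ cut $xy$, it would cut all links of some branch and split its limit. Hence $(F,A')$ joins $x$ and $y$.

Next, choose a region around each end in $A'$. Call $\ell$ \emph{small} if finitely many of them contain the ends in $A(\ell)$ and meet almost all edges in $F(\ell)$. If all links on the route of $\ell$ are small then so is $\ell$, because the regions around the recorded ends take care of all but finitely much of the route. So if $\ell_0$ were not small, there would be a branch of links that are not small. But the region around its limit includes one of its cells, a contradiction. Thus $(F,A')$ is compact.

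Finally we define a path $f\colon[0,1]\to\Gt$. Assign $[0,1]$ to $\ell_0$. Whenever an interval is assigned to a link, subdivide it into nondegenerate intervals, one for each edge or link of the route in their order from $u$ to $v$. If there are two legs, insert one more interval between them, on which $f$ has the constant value $z_C$. Recall that the recorded ends and their dominating vertices are identified with $z_C$. On the interval of an edge, $f$ traverses that edge. A point lying in the intervals of all links of a branch is mapped to its limit. Such a point is interior to these intervals, as no vertex lies in the neighbourhoods of infinitely many cells of a branch.

The interval of a link at $C$ is mapped into the image of $\hat C\cup N(C)$. An open set of $\Gt$ containing an end $\omega$ also contains all vertices dominating $\omega$, so it includes the image of $\hat D\cup N(D)$ for some region $D$ around $\omega$. Hence $f$ is continuous at the points that correspond to branches. On either side of any other point, $f$ traverses an edge, is constant, or runs along a leg that is a ray converging to its value at that point. So $f$ is continuous.
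\end{proof}

\begin{cor}\label{O2}
Let $\Psi$ be reflecting and $P\se E$. Then $P$ connects two vertices if and only if $(P,\Psi)$ joins them, and the $\Psi$-circuits and $\Psi\ct$-bonds satisfy {\rm(O2)}.
\end{cor}
\begin{proof}
The first statement follows from Lemmas~\ref{parity} and~\ref{connection}. If $(P,\Psi)$ does not join the endvertices of $e$, then some $\Psi$-bounded cut through $e$ avoids $P$. It includes a bond through $e$, which is again $\Psi$-bounded.
\end{proof}

\section{Determinacy and (O2) for trees of cells}\label{sec:game}

In this section we show how to combine reflecting sets. Fix $\Psi\se\Omega$, distinct vertices $x,y$, and cells for $S_0=\{x,y\}$. Suppose that some cells, including all those of level $0$, have been designated as \emph{stations}. The \emph{exits} of a station $C$ are the maximal stations properly included in $C$. Let $Z(C)$ be the set of ends living in $C$ but in none of its exits. Let $Z_\infty\se\Omega_0$ be the set of ends living in infinitely many stations.

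\begin{prop}\label{gluing}
Suppose that $\Psi\cap Z(C)$ is reflecting for every station $C$, and that $\Psi\cap Z_\infty$ is Borel in $Z_\infty$. If $P\se E$ and $(P,\Psi)$ joins $x$ and $y$, then so does $(P,A)$ for some closed $A\se\Psi$.
\end{prop}

Call a link $(C,u,v)$, or the pair $uv$, \emph{secure} for $P$ if $uv\in\pi_C(P,A)$ for some closed $A\se\Psi$. As $N(C)$ is finite, there is a closed $A^C\se\Psi_C$ such that $\pi_C(P,A^C)$ is the set of all secure pairs at $C$. For a station $C$, let $P_C^\circ$ be the set of edges in $P_C$ outside its exits.

We first ignore the ends in $Z_\infty$.

\begin{sublem}\label{wolfe}
Let $P\se E$. If a link $(C_0,x,y)$ of level $0$ is not secure for $P$, then some $(P_{C_0},\Psi_{C_0}\sm Z_\infty)$-admissible colouring cuts $xy$.
\end{sublem}
\begin{proof}
We begin by realising the secure pairs at each station $D$ by finite paths. Choose finitely many $(P_D,A^D)$-admissible colourings which between them cut all insecure pairs in $N(D)$. Let $Q^D$ be the set of edges in $E(D)$ cut by none of them. The indicator function of each component of $Q^D$ is $(P_D,A^D)$-admissible. Hence $\pi_D(Q^D,\varnothing)=\pi_D(P,A^D)$.

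For a station $C$, let $P'$ be the union of $P_C^\circ$ and the sets $Q^D$ for its exits $D$. We claim that all pairs in $\pi_C(P',\Psi\cap Z(C))$ are secure. Indeed, as $\Psi\cap Z(C)$ is reflecting, such a pair is joined by a compact $(F,A)$ with $F\se P'$ and $A\se\Psi\cap Z(C)$. Let $A^*$ be the union of $A$ and the sets $A^D$ for those exits with $F_D\neq\varnothing$. This is a subset of $\Psi$, and it is closed by (K3). Along the exits of $C$, the reduction of $(F,A)$ is included in that of $(P_C,A^*)$. So $(P_C,A^*)$ joins the pair, as claimed.

Now we colour recursively, starting with different colours for $x$ and $y$. Suppose that $N(C)$ has been coloured so that no secure pair at $C$ is cut. By the claim and (\ref{boolean}), this extends to a $(P',\Psi\cap Z(C))$-admissible colouring, which we take to be constant if possible. We keep its values on the vertices of $C$ outside the exits. It cuts no secure pair at any exit, so we can continue with the exits.

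Eventually every vertex of $C_0$ is coloured. No edge of $P_{C_0}$ is cut, since each lies in some $P_C^\circ$. By Lemma~\ref{outside}, no end in any $\Psi\cap Z(C)$ is split.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gluing}]
We may assume that $xy\notin P$. By Lemma~\ref{reduction} there is a cell $C_0$ of level $0$ with $xy\in\pi_{C_0}(P,\Psi)$. We show that $(C_0,x,y)$ is secure for $P$.

Consider the following game, whose players we call Sarah and Colin as in \cite{BC}. The positions are links at stations, starting with $(C_0,x,y)$. At $(C,u,v)$, Sarah plays a closed set $A\se\Psi\cap Z(C)$ and a set $W$ of links at exits of $C$ such that
\begin{enumerate}
\item $(P_C^\circ\cup W,A)$ joins $u$ and $v$, where links are read as pairs;
\item the union of $A$ and the sets $\Omega(D)$ for the links $(D,u',v')\in W$ is closed.
\end{enumerate}
Colin then chooses the next position from $W$. A player who cannot move loses. An infinite play has a limit in $Z_\infty$, and Sarah wins if this is in $\Psi$. The limit depends continuously on the play, so the game is determined by Theorem~\ref{martin}.

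\emph{Suppose that Sarah has a winning strategy.} Let $\Tcal$ be the set of stations reached by plays following it. By induction, only finitely many such plays end at each station. So by the Infinity Lemma, all limits of infinite chains in $\Tcal$ are in $\Psi$. Let $A^*\se\Psi$ consist of these limits and all the sets $A$ that she plays.

An end $\omega\in\Omega(C_0)\sm A^*$ has a last station $C$ in $\Tcal$. The finitely many closed sets in condition 2 for her moves at $C$ cover $A^*_C$ and miss $\omega$. Hence $A^*$ is closed. Suppose that a $(P_{C_0},A^*)$-admissible colouring cuts $xy$. By condition 1, Colin can always choose a link that it cuts. Then the colouring splits the limit of the play, which lies in $A^*$, a contradiction. So $(C_0,x,y)$ is secure.

\emph{Suppose that Colin has a winning strategy $\sigma$.} We shall obtain a contradiction. We select certain finite plays following $\sigma$, starting with the empty play. Given a selected play, for each link that $\sigma$ chooses in reply to some legal next move of Sarah, we select one extension by such a move and this reply. Let $\Tcal$ be the set of stations reached by selected plays. Again only finitely many of these end at each station, so no infinite chain in $\Tcal$ has its limit in $\Psi$. A station is \emph{abandoned} if it is an exit of a station in $\Tcal$ but is not itself in $\Tcal$. Obtain $\bar P$ from $P$ by adding $E(D)$ for every abandoned $D$.

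We claim that $(C_0,x,y)$ is not secure for $\bar P$. Otherwise $xy\in\pi_{C_0}(F,A)$ for a compact pair with $F\se\bar P$ and $A\se\Psi$. Let a selected play end at $(C,u,v)$ with $uv\in\pi_C(F,A)$. Let $W$ consist of all links $(D,u',v')$ at exits of $C$ with $u'v'\in\pi_D(F,A)$. Then $(A\cap Z(C),W)$ is a legal move: condition 1 holds by Lemma~\ref{reduction}, since $\bar P_C^\circ=P_C^\circ$, and condition 2 holds by (K3). As $\sigma$ has a reply, some selected extension ends at a link in $W$. Repeating this gives an infinite chain in $\Tcal$ all of whose stations $D$ satisfy $F_D\cup A_D\neq\varnothing$. By (K2) its limit is in $A\se\Psi$. This contradiction proves the claim.

By Sublemma~\ref{wolfe}, some $(\bar P_{C_0},\Psi_{C_0}\sm Z_\infty)$-admissible colouring cuts $xy$. It is constant on $D^+$ for every abandoned $D$. So any end in $Z_\infty\cap\Omega(C_0)$ that it splits is the limit of a chain in $\Tcal$, and is not in $\Psi$. The colouring is therefore $(P_{C_0},\Psi_{C_0})$-admissible, contrary to the choice of $C_0$.
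\end{proof}

\begin{cor}\label{borel}
If $\Psi\cap\Omega_0$ is Borel in $\Omega_0$, then $\Psi$ is reflecting.
\end{cor}
\begin{proof}
Let all cells be stations. Then $Z_\infty=\Omega_0$, and the sets $\Psi\cap Z(C)=\Psi\cap\Delta_C$ are reflecting by Lemmas~\ref{grounded} and~\ref{cells}.
\end{proof}

\section{Slim sets of ends}\label{sec:slim}

On a slim set, either a connection or a cut needs only finitely many ends. This will allow us to replace an arbitrary subset of it by a Borel set. We start with connections.

\begin{lem}\label{necklace}
Let $P\se E$, and let $A$ be minimal among the closed sets such that $(P,A)$ joins $x$ and $y$. If $A\cap\Omega_0$ is infinite, then it includes arbitrarily large families in series.
\end{lem}
\begin{proof}
For $\omega\in A$, the set $A-\omega$ is reflecting by Corollary~\ref{borel}. So by minimality there is a $(P,A-\omega)$-admissible colouring $c_\omega$ with $c_\omega(x)=0$ and $c_\omega(y)=1$. For distinct $\omega,\eta\in A$ write $\omega<\eta$ if $c_\eta$ is $0$ near $\omega$. If both $\omega<\eta$ and $\eta<\omega$ held, then $\min(c_\omega,c_\eta)$ would be $(P,A)$-admissible. If neither held, then $\max(c_\omega,c_\eta)$ would be. So exactly one holds.

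By Ramsey's theorem there are, for any $k$, ends $\omega_1,\dots,\omega_k\in A\cap\Omega_0$ with $\omega_i<\omega_j$ for all $i<j$. Put $c_i=\min_{j\leq i}c_{\omega_j}$. Then $c_i$ is $0$ near $\omega_j$ for $j<i$ and $1$ near $\omega_j$ for $j>i$. So $c_i$ is $(P,A-\omega_i)$-admissible. Let $L_i$ be the set of vertices at which exactly $i$ of the colourings $c_1\geq\dots\geq c_k$ are $1$. Then $x\in L_0$ and $y\in L_k$.

Fix an $x$--$y$ path $Q$ in $G$. It meets boundedly many of the layers $L_i$. By starting with a much longer sequence and keeping only a suitable interval of the $\omega_i$ and $c_i$, we may assume that $Q\se L_0\cup L_k$, with $k\geq 3$ still as large as we wish.

The component $X_0$ of $G[L_0]$ containing $x$ reaches $\omega_1$, since otherwise its indicator function would be $(P,A)$-admissible. Likewise the component $X_k$ of $G[L_k]$ containing $y$ reaches $\omega_k$.

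Let $0<i<k$. Take regions $D$ around $\omega_i$ and $D'$ around $\omega_{i+1}$, with $D^+$ and $D'^+$ disjoint, such that $c_{i+1}=0$ on $D^+$ and $c_i=1$ on $D'^+$. Some component of $G[L_i]$ meets both $D^+$ and $D'^+$. Otherwise, changing $c_{i+1}$ to $1$ on all components of $G[L_i]$ that meet $D'^+$ would give a $(P,A)$-admissible colouring cutting $xy$. The same applies to all smaller choices of $D$ and $D'$. The components so obtained all meet the finite set $N(D)$ for the original $D$, so one of them, $X_i$, reaches both $\omega_i$ and $\omega_{i+1}$.

By Lemma~\ref{rays}, the disjoint connected sets $X_1,\dots,X_{k-1}$ and $X_k\cup Q\cup X_0$ contain double rays witnessing that $\omega_1,\dots,\omega_k$ are in series.
\end{proof}

\begin{lem}\label{slimreflect}
Let $Z$ be slim and closed in $\Omega_0$. Then every $\Psi$ with $\Psi\cap\Omega_0\se Z$ is reflecting.
\end{lem}
\begin{proof}
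Put $\Psi^d=\Psi\sm\Omega_0$. By Corollary~\ref{borel}, $\Psi^d\cup B$ is reflecting for every Borel $B\se Z$, and so is its intersection with any $\Omega(C)$. Let $(P,\Psi)$ join $x$ and $y$, and take cells for $S_0=\{x,y\}$. We shall define closed sets $K(\ell)\se Z_C$ for certain links $\ell$ at cells $C$. There are finitely many links at each cell, so the union of these sets over one level is closed in $Z$, and their whole union is Borel.

\emph{Case 1: the families in parallel in $Z$ have bounded size.} For each link $\ell=(C,u,v)$ with $uv\in\pi_C(P,\Psi)$, put
\[K(\ell)=\{\omega\in Z_C\mid uv\notin\pi_C(P,\Psi^d\cup(Z-\omega))\}.\]
Clearly $K(\ell)\se\Psi$. If $\omega\in Z_C\sm K(\ell)$, then $uv\in\pi_C(P,A)$ for a closed $A\se\Psi^d\cup(Z-\omega)$, and $K(\ell)\se A$. So $K(\ell)$ is closed. Let $B$ be the union of the $K(\ell)$. As $\Psi^d\cup B$ is a reflecting subset of $\Psi$, it suffices to show that $(P,\Psi^d\cup B)$ joins $x$ and $y$.

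Suppose that a $(P,\Psi^d\cup B)$-admissible colouring $c$ cuts $xy$. Passing to a bond within its cut that separates $x$ from $y$, we may assume that both colour classes are connected. Both reach every end split by $c$. So $c$ splits only finitely many ends in $Z$, by Lemma~\ref{rays}. These live in distinct cells of some level. Let $\omega$ be one of them and $C$ its cell. Then $c$ cuts no pair $uv\in\pi_C(P,\Psi)$, as it would otherwise witness that $\omega\in K(C,u,v)\se B$. So $c$ is admissible for the reduction of $(P,\Psi)$ along these cells, contradicting Lemma~\ref{reduction}.

\emph{Case 2: the families in series in $Z$ have bounded size.} For each link $\ell=(C,u,v)$ that is not secure for $P$, put
\[K(\ell)=\{\omega\in Z_C\mid uv\in\pi_C(P,\Psi^d+\omega)\}.\]
This is closed, because a colouring that does not split $\omega$ does not split nearby ends. It misses $\Psi$, because $(\Psi^d+\omega)_C$ is reflecting. Let $B$ be the complement in $Z$ of the union of the $K(\ell)$. Then $\Psi\se\Psi^d\cup B$.

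By Lemma~\ref{connection} there is a compact $A\se\Psi^d\cup B$ such that $(P,A)$ joins $x$ and $y$. This property means that $A$ meets each of a certain family of closed sets, so by compactness and Zorn's Lemma we may take $A$ minimal. By Lemma~\ref{necklace}, $A\cap\Omega_0$ is finite. Its ends live in distinct cells of some level. For such an end $\omega$ with cell $C$ we have $\pi_C(P,A)\se\pi_C(P,\Psi^d+\omega)$, and all these pairs are secure as $\omega\in B$. Replace $A_C$ by $A^C$ for each of these finitely many cells. This gives a closed subset of $\Psi$, which with $P$ joins $x$ and $y$ by Lemma~\ref{reduction}.
\end{proof}

To apply this we need to close up slim sets. For a link $(C,a,b)$, let $L(C,a,b)$ be the set of undominated ends containing two disjoint rays that start at $a$ and $b$ and otherwise lie in $C$.

\begin{lem}\label{open}
Let $G$ be 2-connected. Then every set $L(C,a,b)$ is open in $\Omega_0$, and the closure in $\Omega_0$ of a slim set is slim.
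\end{lem}
\begin{proof}
Let $\omega\in L(C,a,b)$. Choose a region $D$ around $\omega$ with $D^+\se C$, and a finite connected set $T\se C+a$ including $N(D)+a$. Put $D'=C(T,\omega)\se D$. Let $\eta\in\Omega(D')$ be undominated. By Theorem~\ref{halin}, $D'$ contains a double ray $R$ with both tails in $\eta$.

No vertex $w$ separates $\{a,b\}$ from $R$ in $G[C+a+b]$. Indeed, if $w\notin D'$ then one of the two rays to $\omega$ avoids $w$ and enters $D'$. If $w\in D'$ then $G-w$ contains a path from $R$ to $N(D)$ within $D^+$, which continues in $T$ to $a$. So Menger's theorem gives two disjoint paths from $\{a,b\}$ to $R$. Extending them along $R$ shows that $\eta\in L(C,a,b)$.

Now let $\omega_1,\dots,\omega_k$ be in series or in parallel, and in the closure of a set $Y\se\Omega_0$. We may take the witnessing subgraphs to consist of finitely many vertices together with two disjoint rays in each $\omega_i$. Some region $C$ around $\omega_1$ meets them exactly in tails of the two rays in $\omega_1$. Let $a,b$ be the vertices preceding these tails. By the first part, we can replace the tails by two disjoint rays to an end in $Y\cap L(C,a,b)$. Doing this for each $\omega_i$ in turn, we find $k$ ends of $Y$ in series or in parallel, respectively.
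\end{proof}

Let $G'$ be a block of $G$. Let $\rho\colon V\to V(G')$ fix $V(G')$ and map each component of $G-G'$ to its unique neighbour. If $C$ is a region of $G'$, then $\rho^{-1}(C)$ is a region of $G$ with the same neighbourhood. The end space $\Omega(G')$ is a closed subspace of $\Omega$, and all other ends live in components of $G-G'$. For ends of $G'$, being dominated, in series or in parallel means the same in $G'$ as in $G$.

\begin{lem}\label{blocks}
A set $Z\se\Omega$ is negligible if and only if $Z\cap\Omega(G')$ is negligible in $G'$ for every block $G'$. If $\Psi\cap\Omega(G')$ is reflecting in $G'$ for every block $G'$, then $\Psi$ is reflecting.
\end{lem}
\begin{proof}
The `only if' is clear. An end with two disjoint rays belongs to a block, so the undominated ends in no block form a slim set. Root the block tree. Any block lies, apart from one vertex, in a region containing no ends of the other blocks at the same depth. So a union of locally slim sets, one from each block at a given depth, is locally slim. This gives the `if'.

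Let $(P,\Psi)$ join $x$ and $y$. An $x$--$y$ path passes through blocks $G_1,\dots,G_m$, entering $G_i$ at $v_{i-1}$ and leaving it at $v_i$. If a colouring $c$ of $G_i$ is admissible for $(P\cap E(G_i),\Psi\cap\Omega(G_i))$, then $c\circ\rho$ is $(P,\Psi)$-admissible, so $c(v_{i-1})=c(v_i)$. Hence a closed $A_i\se\Psi\cap\Omega(G_i)$ suffices to join $v_{i-1}$ and $v_i$ in $G_i$. Then $(P,\bigcup_i A_i)$ joins $x$ and $y$.
\end{proof}

\begin{thm}\label{reflect}
If $\Psi$ agrees with a Borel set $B$ outside a negligible set, then $\Psi$ is reflecting.
\end{thm}
\begin{proof}
By Lemma~\ref{blocks} we may assume that $G$ is 2-connected. Fix $x,y$ and cells for $S_0=\{x,y\}$. A locally slim set $Y$ is the union over $k\in\Nbb$ of the sets
\[\bigcup\{Y_C\mid C\text{ is a cell of level $k$ and $Y_C$ is slim}\}.\]
Taking closures and using Lemma~\ref{open}, we find closed sets $Z_1,Z_2,\ldots\se\Omega_0$ and numbers $k_1,k_2,\dots$ such that $Z_n$ is slim within each cell of level $k_n$, and $\Psi$ agrees with $B$ on $\Omega_0\sm\bigcup_nZ_n$. Put $Z_0=\varnothing$.

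The stations of stage $0$ are the cells of level $0$. The exits of a station $C$ of stage $n$ are the maximal cells properly included in $C$ that have level at least $k_{n+1}$ and contain no end of $Z_n$. These are the stations of stage $n+1$. Then $Z(C)\cap\Omega_0\se Z_n\cap\Omega(C)$, so $\Psi\cap Z(C)$ is reflecting by Lemma~\ref{slimreflect}. Also $Z_\infty$ misses every $Z_n$, so $\Psi\cap Z_\infty=B\cap Z_\infty$. Now apply Proposition~\ref{gluing}.
\end{proof}

\section{From (O2) to the existence of bases}\label{sec:IM}

For countable graphs, (IM) follows from (O1), (O2) and tameness \cite[Section 4]{BC}. For the general case we prove the following.

\begin{prop}\label{IM}
Suppose that $\Psi_C$ is reflecting for every region $C$, including $C=V$. Then $(G,\Psi)$ induces a tame matroid.
\end{prop}

We fix such a $\Psi$. In this section, `$P$ joins' means `$(P,\Psi)$ joins', and $\pi_D(P)$ stands for $\pi_D(P,\Psi)$. We need two lemmas.

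\begin{lem}\label{minmax}
Let $D$ be a region and $I\se X\se E(D)$. Among the sets $J$ with $I\se J\se X$ there is a minimal one with $\pi_D(J)=\pi_D(X)$, and a maximal one with $\pi_D(J)=\pi_D(I)$. If $J$ is such a maximal set, then $(J,\Psi_D)$ joins each endvertex of each edge in $X\sm J$ to a vertex of $N(D)$.
\end{lem}
\begin{proof}
By Lemma~\ref{connection} and (K1), there is some $F\se X$ with $\pi_D(F)=\pi_D(X)$ that meets every $\Psi_D$-bounded cut finitely. Consider a chain of sets between $I$ and $I\cup F$. A colouring admissible for its intersection cuts only finitely many edges of $F$, so is admissible for one of its members. Zorn's Lemma now gives a minimal set.

Next, take finitely many $(I,\Psi_D)$-admissible colourings which between them cut all pairs in $N(D)$ that are not in $\pi_D(I)$. Let $b$ be the set of edges they cut, so that $\pi_D(X\sm b)=\pi_D(I)$. Consider a chain of sets between $X\sm b$ and $X$. A pair in $\pi_D$ of its union is joined by a compact pair $(F',A)$ with $F'$ in the union and $A\se\Psi_D$. As $F'\cap b$ is finite, $F'$ is included in a member of the chain. So Zorn's Lemma gives a maximal set $J$.

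Adding any edge of $X\sm J$ to $J$ merges two classes that meet $N(D)$. This gives the last statement.
\end{proof}

\begin{lem}\label{forest}
Let $z$ dominate every end in $\Phi$, and let $O\se H$ be local sets of pairs. Then there is some $T\se H\sm O$ such that $(O\cup T,\Phi)$ joins every pair in $H$, but no $t\in T$ is joined by $(O\cup T-t,\Phi)$.
\end{lem}
\begin{proof}
Call the components of $O$ \emph{pieces}. A ray of $H$ is \emph{good} if it converges to an end in $\Phi$, meets no grounded piece, and meets any other piece in a finite subpath with edges in $O$ or not at all. Let $\Rcal$ be a maximal set of good rays no two of which meet the same piece. Let $T_0$ be the set of pairs of $H\sm O$ on these rays. A \emph{seed} is a grounded piece, or a component of $O\cup T_0$ containing a ray of $\Rcal$. Contract each piece in $H$ and identify all seeds to a single vertex. Let $T_1$ be a maximal forest in the resulting multigraph, and put $T=T_0\cup T_1$.

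The two vertices of any pair in $H$ lie in one component of $O\cup T$, or in components that include seeds and so are grounded. By Lemma~\ref{grounded} they are joined.

Let $t\in T$. After contracting the pieces, each component of $O\cup T$ is a tree including at most one seed, which is now a vertex or a ray. So some component $Y$ of $O\cup T-t$ contains exactly one vertex of $t$, includes no grounded piece, and includes only finitely many pieces that lie in seeds. Suppose that $Y$ is grounded. By Lemma~\ref{rays} it contains a ray converging to an end in $\Phi$. This ray meets each piece finitely, as those pieces are not grounded. So it has a tail avoiding all seeds. Short-cutting that tail within each piece gives a good ray that could be added to $\Rcal$, a contradiction. Thus $t$ is not joined, by Lemma~\ref{grounded}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{IM}]
By Theorem~\ref{axioms}, Lemma~\ref{parity} and Corollary~\ref{O2}, only (IM) remains. Note that a set $I$ is independent if and only if no $e\in I$ is joined by $I-e$.

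Let $I\se X\se E$ with $I$ independent. Take cells for a one-element set $S_0$, and let $V_n$ be the set of vertices in no cell of level $n$. We construct sets $I=I_0\se I_1\se\dots\se X_1\se X_0=X$ such that:
\begin{enumerate}
\item $I_n$ is independent;
\item $X_n$ joins the same pairs as $X$;
\item $I_n$ joins all pairs in $V_n$ that $X$ joins;
\item no $e\in I_n$ with both endvertices in $V_n$ is joined by $X_n-e$.
\end{enumerate}
As $V=\bigcup_nV_n$, the set $\bigcup_nI_n$ is then independent by 4, and is a maximal independent subset of $X$ by 3. The conditions hold for $n=0$. Suppose that they hold for $n$.

\emph{Preparing the cells of level $n+1$.} Let $D$ be such a cell. By Lemma~\ref{minmax}, choose $B^D$ minimal between $(I_n)_D$ and $(X_n)_D$ with $\pi_D(B^D)=\pi_D(X_n)$. Then choose $J^D$ maximal between $(I_n)_D$ and $B^D$ with $\pi_D(J^D)=\pi_D(I_n)$. To each $e\in B^D\sm J^D$ assign a pair in $N(D)$ to whose vertices $(J^D,\Psi_D)$ joins the respective endvertices of $e$. We say that $e$ \emph{represents} this pair. By (\ref{boolean}), the represented pairs and $\pi_D(I_n)$ together generate the equivalence relation $\pi_D(X_n)$.

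The set $I^*=I_n\cup\bigcup_DJ^D$ is independent. Indeed, let $e\in J^D\sm I_n$. By the minimality of $B^D$, some $(B^D-e,\Psi_D)$-admissible colouring $c$ cuts $e$. It cuts no pair in $\pi_D(J^D)$, so it agrees on $N(D)$ with a $(J^D,\Psi_D)$-admissible colouring $c'$. Taking $c+c'$ on $D$ and $0$ elsewhere, we get a $\Psi$-bounded cut meeting $I^*$ only in $e$. So any $\Psi$-circuit in $I^*$ would lie in $I_n$.

\emph{Constructing $I_{n+1}$.} Let $C$ be a cell of level $n$. Let $(O',\Phi)$ be the reduction of $(I^*_C,\Psi_C)$ along its children, so that $\Phi=\Psi\cap\Delta_C$. Obtain $O$ from $O'$ by adding all pairs in $N(C)$. Obtain $H$ from $O$ by adding the pairs represented at the children, and the edges of $(X_n)_C$ outside the children, each of which represents itself. Let $T$ be as in Lemma~\ref{forest}, with $z=z_C$. We obtain $I_{n+1}$ from $I^*$ by adding, for every such $C$, one representative of each pair in $T$.

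For $t\in T$, take an $(O\cup T-t,\Phi)$-admissible colouring that cuts $t$. We may assume that it is $0$ on $N(C)$ and outside $C^+$. By Lemma~\ref{reduction} we can recolour the children to make it $(I^*_C,\Psi_C)$-admissible. A representative is now cut exactly if its pair is. So we have a $\Psi$-bounded cut meeting $I_{n+1}$ only in the representative of $t$. Hence any $\Psi$-circuit in $I_{n+1}$ would lie in $I^*$, which proves 1.

For 3, by Lemma~\ref{reduction} it suffices to show that $I_{n+1}$ joins every edge of $X_n$ within $V_n$ and every represented pair $ww'$. The former holds by 3 for $n$. The latter is joined by $(O\cup T,\Phi)$ for the relevant cell $C$. Now $I_{n+1}$ joins whatever $(O'\cup T,\Phi)$ joins, and $O\sm O'$ is a finite set of pairs in $N(C)$. So either $I_{n+1}$ joins $w$ and $w'$, or it joins them to vertices $u,u'\in N(C)$. In the second case $X_n$ joins $u$ and $u'$, since it joins $w$ and $w'$. Hence $I_n$ joins $u$ and $u'$, and again $I_{n+1}$ joins $w$ and $w'$.

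\emph{Constructing $X_{n+1}$.} For each cell $D$ of level $n+1$, choose $X^D$ maximal between $(I_{n+1})_D$ and $(X_n)_D$ with $\pi_D(X^D)=\pi_D(I_{n+1})$. Put $X_{n+1}=I_{n+1}\cup\bigcup_DX^D$. This has the same reduction along these cells as $I_{n+1}$, so 4 follows from 1 and Lemma~\ref{reduction}.

Finally, let $e\in X_n\sm X_{n+1}$. Its endvertices lie in $V_{n+1}$, or are joined by $X_{n+1}$ to vertices of $V_{n+1}$ by Lemma~\ref{minmax}. These two vertices are joined by $X_n$, hence by $I_{n+1}$. So $X_{n+1}$ joins every edge of $X_n$, which proves 2.
\end{proof}

\section{Finding diamonds}\label{sec:find}

It remains to find a diamond in every Souslin set that is not negligible. The following lemma provides one step of the construction.

\begin{lem}\label{split}
Let $\ell=(C,a,b)$ be a link, and suppose that $Y\se L(\ell)$ is not locally slim. Then $\ell$ splits in series into links $\ell_0,\ell_1$ such that both $L(\ell_0)$ and $L(\ell_1)$ meet $Y$. The same holds with `in parallel'.
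\end{lem}
\begin{proof}
Let $\omega\in Y$ have no neighbourhood in which $Y$ is slim. Choose a region around $\omega$ whose neighbourhood lies in $C$, and a finite connected $S\se C$ including that neighbourhood. Then $C'=C(S,\omega)$ is included in $C$, and $Y_{C'}$ includes arbitrarily large families of both kinds.

We shall use the following twice. Suppose that a subgraph $K$ of $G[C]$ contains a ray from an end in $L(\ell)$. Then no single vertex separates $\{a,b\}$ from $K$ in $G[C+a+b]$. So Menger's theorem gives two disjoint paths there, starting at $a$ and $b$ and meeting $K$ exactly in their last vertices. We call this \emph{attaching} $K$.

\emph{Series.} Take at least $3|S|$ ends of $Y_{C'}$ in series, with double rays $R_1,R_2,\dots$. At most $|S|$ of these meet $S$, and the others lie in $C'$. If any meet $S$, then there are $i$ and $j\geq i+3$, read cyclically, such that $R_i$ and $R_j$ meet $S$ but those in between do not. Tails of $R_i$ and $R_j$ combine through $S$ into one double ray, which closes up $R_{i+1},\dots,R_{j-1}$. So in any case at least three ends of $Y$ are in series by double rays in $G[C]$.

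Attach the union of these double rays. The two points of attachment divide the cyclic arrangement into two parts, one of which passes through at least two of the ends. Let $\eta_0,\eta_1$ be the first two ends on this part, counted from $a$. Bypass any later ends on it by finite paths in small regions around them. We obtain three disjoint subgraphs: a ray from $a$ to $\eta_0$, a double ray from $\eta_0$ to $\eta_1$, and a ray from $b$ to $\eta_1$. Apart from $a$ and $b$ they lie in $C$.

\emph{Parallel.} Take more than $2|S|^2$ ends of $Y_{C'}$ in parallel. Each of the two witnessing subgraphs, when restricted to $C'\cup S$, has at most $|S|$ components. So for three of the ends, $\eta_0,\eta_1,\eta_2$, the rays have their tails in the same pair of components. Thus $G[C]$ contains disjoint trees $K_1,K_2$, each consisting of three rays to these ends which share only their first vertex, the \emph{centre}.

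Attach $K_1\cup K_2$. If the two paths end on different trees, add them to those trees. Otherwise both end on $K_1$, say. Then one point of attachment is the first vertex of a ray $R\se K_1$ that avoids both the centre and the other point of attachment. We may assume that $R$ is in $\eta_2$. Move $R$ from $K_1$ to $K_2$, joining it to $K_2$ by a path in a small region around $\eta_2$. Now the two paths end on different subgraphs. In both cases we obtain two disjoint trees, each consisting of a double ray from $\eta_0$ to $\eta_1$ in $G[C]$ and a path to it from $a$ or $b$, respectively.

\emph{Conclusion.} In either situation choose a finite set $T\supseteq N(C)$ so large that the regions $C_i=C(T,\eta_i)$, for $i=0,1$, have disjoint sets $C_i^+\se C$. This is possible as the $\eta_i$ are undominated. Enlarge $T$ so that it meets each of our disjoint subgraphs in a connected set, which has a vertex in $C$ and whose removal leaves only tails of its rays to the $\eta_i$. These connected sets, without $a$ and $b$, witness the required splitting. The links $\ell_i$ are formed by $C_i$ and the vertices preceding the two tails in $C_i$, so $\eta_i\in L(\ell_i)$.
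\end{proof}

\begin{prop}\label{find}
If $Z\se\Omega$ is Souslin and not negligible, then $G$ contains a diamond with all its ends in $Z$.
\end{prop}
\begin{proof}
A diamond in a block gives a diamond in $G$ on replacing each region $C$ by $\rho^{-1}(C)$. So by Lemma~\ref{blocks} we may assume that $G$ is 2-connected. We may also assume that $Z\se\Omega_0$.

Call $\omega\in Y\se\Omega_0$ \emph{heavy} in $Y$ if $Y_C$ is not negligible for any region $C$ around $\omega$. The other ends of $Y$ form a negligible set. Indeed, they are covered by the negligible sets $Y_C$ for cells $C$, and a union of locally slim sets lying in distinct cells of one level is locally slim.

Write $Z=\bigcup_{\tau\in\Nbb^\Nbb}\bigcap_nK_{\tau\res n}$ with all $K_t$ closed in $\Omega_0$. For a finite sequence $t$, let $Z_t$ be the same union taken over those $\tau$ that extend $t$. Then $Z_t=\bigcup_jZ_{tj}\se K_t$. We construct the links $\ell_s$ of the diamond together with sequences $t_s$ of length $|s|$, such that $t_{s0}$ and $t_{s1}$ extend $t_s$ and $L(\ell_s)\cap Z_{t_s}$ is not negligible.

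Take a heavy end $\omega$ of $Z$ and two disjoint rays in it. Let $T$ be a finite connected set that meets each of them in a nonempty initial segment. Let $\ell_\varnothing$ consist of $C(T,\omega)$ and the last vertices of these segments. They are joined by a path in $T$, and $L(\ell_\varnothing)\cap Z$ is not negligible by Lemma~\ref{open}.

Given $\ell_s$ and $t=t_s$, let $Y$ be the set of ends that are heavy in $L(\ell_s)\cap Z_{tj}$ for some $j$. Then $Y$ is not negligible. By Lemma~\ref{split}, $\ell_s$ splits in the required way into links $\ell_{s0},\ell_{s1}$ for which each $L(\ell_{si})$ contains a heavy end of some $L(\ell_s)\cap Z_{tj_i}$. As $L(\ell_{si})$ is open, we can take $t_{si}=tj_i$.

Let $z\in2^\Nbb$. For $m\geq n$, the region of $\ell_{z\res m}$ contains an end of $K_{t_{z\res n}}$. So $\varphi(z)$ lies in all the closed sets $K_{t_{z\res n}}$, and hence in $Z$.
\end{proof}

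\begin{proof}[Proof of Theorem~\ref{main2}]
If $\Psi$ is as in the first part, then so is every $\Psi_C$. So the first part follows from Theorem~\ref{reflect} and Proposition~\ref{IM}. The second follows from Propositions~\ref{find} and~\ref{obstruction}, since in ZFC some game $\mathcal G(A)$ is undetermined \cite[Section 20]{Kechris}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly 1 implies 2. By Proposition~\ref{obstruction} and the existence of an undetermined game, 2 implies 3. Taking $Z=\Omega$ in Theorem~\ref{main2} shows that 3 implies 4 and that 4 implies 1.
\end{proof}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
If $A\se2^\Nbb$ is analytic then $\varphi(A)$ is Souslin, so $\mathcal G(A)$ is determined by Proposition~\ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Suppose first that $G$ has no diamond. By Theorems~\ref{main} and~\ref{reflect}, every set of ends is reflecting. Let $X\se|G|$ be connected. If $X$ contains no vertex, then it is a subinterval of an edge or has at most one point. So let $x\in X$ be a vertex. Put $\Psi=X\cap\Omega$, and let $P$ be the set of edges that lie in $X$ together with their endvertices.

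A $(P,\Psi)$-admissible colouring extends to a locally constant function on $X$, by changing colour on each cut edge at a point not in $X$. So $(P,\Psi)$ joins all vertices in $X$. By Corollary~\ref{O2}, $P$ connects them, and the connecting arcs lie in $X$. As $X$ is connected, each inner point of an edge in $X$ is joined within $X$ to an endvertex of that edge, and each end in $\Psi$ is a limit of vertices in $X$. By Lemma~\ref{limitpath}, $P$ connects $x$ to each such end. So $X$ is path-connected.

Conversely, let $G$ contain a diamond, and let $P$ and $e$ be as in Section~\ref{sec:diamond}. Let $A\se2^\Nbb$ be a Bernstein set, that is, one such that both $A$ and its complement meet every nonempty perfect set. Put $\Psi=\varphi(A)$, and let $X$ be the closure of $P$ in $|G|_\Psi$. The plays following any strategy from any position form a perfect set. So the first player has no winning strategy in $\mathcal G(A)$, and by Sublemma~\ref{first} there is no path in $X$ between the endvertices of $e$.

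Suppose that $X$ is partitioned into two nonempty open sets. Both contain vertices, and no edge of $P$ runs between them. If no position were broken, all vertices of $X$ would lie in the same set. So by (\ref{broken}) there is a perfect set of $z$ for which almost all $z\res n$ are broken. One such $z$ is in $A$, and then $\varphi(z)\in X$ lies in the closure of both sets. This is impossible, so $X$ is connected.
\end{proof}

\end{document}
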